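\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}

\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Crystalline MCF with a non-Lipschitz driving force]{Optimal regularity of the driving force term for the level set crystalline mean curvature flow}
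\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flow $V=g(\nu,\kappa_\sigma+f)$ by a crystalline, or any other anisotropic, mean curvature is studied for a force $f$ that need not be Lipschitz and a law $g$ that need not have linear growth. For four classes of equations, the moduli of continuity of $f$ that guarantee a unique level set flow are determined exactly. For Lipschitz $g$ the criterion is Osgood's. If $f$ is independent of time and $g$ is the $m$-th power, the critical regularity drops to H\"older continuity with exponent $1/m$. For merely continuous $g$ and $f$ there are a largest and a smallest solution. They can differ on an open set, but once any constant outside a countable set is added to $f$, they agree almost everywhere for all initial data.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Giga and Po\v{z}\'ar \cite{GP20} proved that every compact hypersurface in $\Rn$, $n\geq2$, generates a unique global level set flow for the law
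\begin{align}\label{mcf}
V=g\big(\nu,\kappa_\sigma+f(x,t)\big)
\end{align}
when the anisotropy $\sigma$ is crystalline. In this law $V$ is the velocity along the outer unit normal $\nu$, and $\kappa_\sigma=-\divo\nabla\sigma(\nu)$. An \emph{anisotropy} is a convex, positively one-homogeneous function that is positive away from the origin, and it is \emph{crystalline} if it is piecewise linear. Their theorem requires $g(\nu,\xi)$ to be globally Lipschitz in $\xi$ and $f$ to be Lipschitz in $x$.

Our aim is to find out how much of this regularity is needed. The standing assumptions are that $\sigma$ is any anisotropy, $g\in C(\mathcal S^{n-1}\times\R)$ is non-decreasing in $\xi$, $f$ is continuous on $Q:=\Rn\times[0,\infty)$, and for all $T>0$ and $c\in\R$
\begin{align}\label{growth}
|g(\nu,f(x,t)+c)|\leq C_{T,c}(1+|x|)\qquad\text{for }t\leq T.
\end{align}
The last condition only serves to keep the surface bounded. It holds for every $g$ if $f$ is bounded, and it holds under the hypotheses of \cite{GP20}. The level set equation is
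\begin{align}\label{pde}
u_t+|\nabla u|\,g\Big(\frac{\nabla u}{|\nabla u|},\,f-\divo\nabla\sigma(\nabla u)\Big)=0,\qquad u(\cdot,0)=u_0\in\KK,
\end{align}
where $\KK$ is the space of continuous functions that are constant outside a compact set.

We show in Theorem~\ref{th:extremal} that, when $\sigma$, $g$ and $f$ are regularized in all possible ways, the solutions have a smallest limit $u^-$ and a largest limit $u^+$. For crystalline $\sigma$ these are the smallest and the largest viscosity solution in the sense of \cite{GP20}, discontinuous solutions being allowed. For other anisotropies we take such limits as the notion of solution, following \cite{CMNP2}. We call \eqref{pde} \emph{well posed} if $u^+=u^-$ for every $u_0\in\KK$. The solution is then continuous, and all regularizations converge to it locally uniformly.

A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We say that $f$ has modulus $\omega$ \emph{in space} if on each compact set $|f(x,t)-f(y,t)|\leq L\omega(|x-y|)$ for some $L$, and \emph{in space-time} if likewise $|f(x,t)-f(y,s)|\leq L\omega(|x-y|+|t-s|)$. Conditions on $g$ are uniform in $\nu$. We say that $g$ has \emph{order} $m\geq1$ if for each $\e>0$ there are $C_\e,h_\e>0$ with
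\begin{align}\label{order}
g(\nu,\xi+h)-g(\nu,\xi)\leq\e|g(\nu,\xi)|+C_\e h^m\qquad\text{for }\xi\in\R,\ 0\leq h\leq h_\e.
\end{align}
The model is $\beta(\nu)|\xi|^{m-1}\xi$, where $\beta$ is any positive continuous mobility. The main theorem is the following.

\begin{theorem}\label{th:main}
Let $\omega$ be a modulus and suppose that one of the following holds.
\begin{enumerate}
\item $g$ is locally Lipschitz in $\xi$, $f$ has modulus $\omega$ in space, and $\omega(r)=O(r)$.
\item $g$ is Lipschitz in $\xi$, $f$ has modulus $\omega$ in space, and $\int_0^1\omega(r)^{-1}dr=\infty$.
\item $g$ is locally Lipschitz in $\xi$ with $\partial_\xi g\leq C(1+|g|)$, $f$ has modulus $\omega$ in space-time, and $\int_0^1\omega(r)^{-1}dr=\infty$.
\item $g$ has order $m$, $f=f(x)$ has modulus $\omega$, and $\int_0^1\omega(r)^{-m}dr=\infty$.
\end{enumerate}
Then \eqref{pde} is well posed, and every compact hypersurface generates a unique global level set flow of \eqref{mcf}.
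\end{theorem}

Each of (a) and (b) contains \cite[Theorem~1.1]{GP20}. Case (a) allows arbitrary growth of $g$. Cases (b) and (c) cover log-Lipschitz forces, such as the Newtonian potential of a bounded density on the surface of a polyhedron. Case (d) reaches H\"older forces: $f\in C^{0,1/m}$ suffices for the $m$-th power law, $f\in C^{0,1/2}$ for the spiral growth law $\xi^2\tanh(1/\xi)$ of \cite{BCF}, and any H\"older exponent for the nucleation law $e^{-1/|\xi|}\sign\xi$; see Remark~\ref{rem:order}.

None of the four conditions on $\omega$ can be weakened, whatever the anisotropy.

\begin{theorem}\label{th:sharp}
Fix $\sigma$, one of the cases (a)--(d), and a modulus $\omega$ that violates the last condition of that case. Then there are $g$ and a bounded $f$ satisfying its other conditions, and $u_0\in\KK$, such that no continuous function lies between $u^-$ and $u^+$. One can take $g=\beta(\nu)\xi$ in (b) and (c), and $g=\beta(\nu)|\xi|^{m-1}\xi$ in (d), with any mobility $\beta$. In these three cases one also gets $u^+-u^-\geq1$ on a nonempty open set.
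\end{theorem}

So uniqueness is false for general continuous data. Our last result says that its failure is exceptional. Stars denote semicontinuous envelopes.

\begin{theorem}\label{th:generic}
Under the standing assumptions alone, there is a countable set $\mathcal N\subset\R$ such that for all $c\notin\mathcal N$ and all $u_0\in\KK$ the extremal solutions for the force $f+c$ satisfy
\[
(u^-)^*=u^+,\qquad (u^+)_*=u^-,\qquad u^+=u^-\quad\text{a.e. in }Q.
\]
If $g$ is locally Lipschitz in $\xi$, the forces for which \eqref{pde} is well posed form a dense $G_\delta$ subset of the space $C_b(Q)$ of bounded continuous functions.
\end{theorem}

For $c\notin\mathcal N$ all solutions thus have the same envelopes and define the same level set flow. Any prescribed countable set can consist of exceptional values (Remark~\ref{rem:exceptional}).

The existence proof in \cite{GP20} rests on a Lipschitz bound that is not available here. We replace it by a single estimate, Theorem~\ref{th:comparison}, which compares the limits of two different regularizations. Two level sets are enlarged by a Wulff shape of radius $r(t)$ in space and by an interval of radius $\rho(t)$ in time. Letting $r$ decrease gains $|r'|$ in the velocity, which leads to Osgood's condition. Letting $\rho$ decrease gains $|\rho'||V|$, so that the regularity of a time-independent force matters only where the surface is almost at rest. Finally, the enlargement itself gains a term of order $r\kappa_\sigma^2$ in the curvature, which makes the values of $g$ at large curvatures irrelevant.

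Theorem~\ref{th:sharp} concerns classes of laws. We do not determine the threshold for each individual $g$. For instance, it is left open for $g=\xi^3$ when $f$ is merely continuous in time.

\subsection*{Literature overview.}
Crystalline motion goes back to Angenent and Gurtin \cite{AG} and Taylor \cite{T}; see the survey \cite{GP22}. The viscosity theory in all dimensions is due to Giga and Po\v{z}\'ar \cite{GP16,GP18,GP20}. Chambolle, Morini, Novaga and Ponsiglione \cite{CMNP1,CMNP2}, building on \cite{CMP}, treat all anisotropies and unbounded initial sets, for laws that are linear in $\kappa_\sigma+f$ with convex mobility and spatially Lipschitz $f$. De Gennaro \cite{DG} treats general nonlinearities for non-crystalline local and nonlocal curvatures with a spatially constant force. For the isotropic linear law with rough coefficients, see \cite{DZS,KLT}.

Several ingredients below are borrowed. The use of anisotropic distances together with an integration by parts and the monotonicity of $\partial\sigma$ comes from \cite{CMP,CMNP1}. Space-time convolutions with shrinking radius are a tool from free boundary problems \cite{K}, and invariance under changes of time is used to prove non-fattening in \cite{BSS}. The square of the curvature absorbs the gradient of the force in the gradient estimates of \cite{LS,JKMT}. Conditions of Osgood type have appeared in viscosity theory, for example in \cite{P}. The category statement in Theorem~\ref{th:generic} is modeled on a theorem of Orlicz for ordinary differential equations \cite{O}.

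\medskip
Section~\ref{sec:solutions} fixes the notions of solution and lists the results that we quote. Section~\ref{sec:comparison} contains the main estimate. The extremal solutions are constructed in Section~\ref{sec:stability}. Theorems~\ref{th:main} and~\ref{th:generic} are proved in Section~\ref{sec:uniqueness}, and Theorem~\ref{th:sharp} in Section~\ref{sec:nonexistence}.

\section{Viscosity solutions}\label{sec:solutions}

We write $N:=n-1$. The polar of $\sigma$ is $\sigma^\circ$, and $W:=\set{\sigma^\circ\leq1}$ is the Wulff shape. We fix $\lambda>1$ with $\lambda^{-1}<\sigma<\lambda$ on $\mathcal S^{n-1}$, so that $|z|<\lambda$ on $W$. The symbol $\nabla$ never includes the time derivative.

\subsection{Regularized problems}

A triple $(\sigma,g,f)$ is \emph{regular} if $\sigma$ is smooth away from the origin with $\nabla^2(\sigma^2)>0$, and $g$ and $f$ are bounded and Lipschitz. The operator in \eqref{pde}, set equal to zero when the gradient $p$ vanishes, is then continuous, degenerate elliptic and geometric, and it is Lipschitz in $x$ with constant $C|p|$. The classical theory \cite{CGG,CIL}, \cite[Chapters~3 and~4]{G} gives the following facts, for bounded functions that on bounded time intervals are constant outside a bounded set.
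\begin{itemize}
\item[(R1)] The comparison principle holds, and \eqref{pde} has a unique continuous viscosity solution $u$.
\item[(R2)] If $\vartheta$ is continuous and non-decreasing, $\vartheta\circ u$ is the solution with datum $\vartheta\circ u_0$.
\item[(R3)] The characteristic function of $\set{u>\mu}$ is a supersolution. Hence, if $\psi\in C^{2,1}$ has a local maximum relative to $\set{u\leq\mu}$ at a point with $t>0$, then $\psi$ satisfies the equation there with ``$\geq$''.
\end{itemize}
Moreover, $-u$ solves the problem for the \emph{reflected triple} $\big(\sigma(-p),\,-g(-\nu,-\xi),\,-f\big)$, whose Wulff shape is $-W$.

An \emph{approximating sequence} for a general triple $(\sigma,g,f)$ and a datum $u_0$ is a sequence $(u_k)$ of solutions with datum $u_0$ for regular triples $(\sigma_k,g_k,f_k)$ that converge to $(\sigma,g,f)$ locally uniformly. Its half-relaxed limits are
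\[
\ou(x,t):=\limsup_{(y,s,k)\to(x,t,\infty)}u_k(y,s),\qquad \uu(x,t):=\liminf_{(y,s,k)\to(x,t,\infty)}u_k(y,s).
\]

\subsection{Barriers}

\begin{lemma}\label{le:barriers}
Let $(u_k)$ be an approximating sequence for $(\sigma,g,f)$ and $u_0$.
\begin{enumerate}
\item For each $T$ there is a ball outside which $u_k(\cdot,t)$ equals the value of $u_0$ at infinity, for $t\leq T$ and all large $k$. It depends only on $\sigma$, $u_0$, $T$ and the constant $C_{T,0}$ in \eqref{growth}.
\item For each compact $K\subset Q$ and each $d>0$ there is $\tau>0$ such that for all large $k$
\[
\min_{|y-x|\leq d}u_k(y,s)\leq u_k(x,t)\leq\max_{|y-x|\leq d}u_k(y,s)\qquad\text{if }(x,s)\in K,\ s\leq t\leq s+\tau.
\]
In particular $\ou=\uu=u_0$ at $t=0$.
\item Let $R\in C^1[0,T]$ be positive and suppose that
\begin{align}\label{wulff}
\sigma(\nu)R'(t)<g\big(\nu,f(x,t)-N/R(t)\big)
\end{align}
for all $\nu$ whenever $\sigma^\circ(x)=R(t)$. Then $\ou(x,t)\leq\max_{\set{\sigma^\circ\leq R(0)}}u_0$ for $\sigma^\circ(x)\leq R(t)$, $t<T$. If \eqref{wulff} holds with ``$>$'' instead, then $\uu(x,t)\geq\min_{\set{\sigma^\circ\geq R(0)}}u_0$ for $\sigma^\circ(x)\geq R(t)$, $t<T$.
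\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be smooth and non-decreasing, with $\phi'$ compactly supported in $(-R(t),\infty)$, and put $\varphi=\phi(\sigma_k^\circ(x-x_0)-R(t))$. We have $\sigma_k(\nabla\sigma_k^\circ)=1$ and $\nabla\sigma_k(\nabla\sigma_k^\circ(x))=x/\sigma_k^\circ(x)$. So the left-hand side of the $k$-th equation, evaluated on $\varphi$, is
\[
\phi'\cdot\Big(\sigma_k(\nu)^{-1}g_k\big(\nu,f_k-N/\sigma_k^\circ(x-x_0)\big)-R'\Big),
\]
where $\nu$ is the direction of $\nabla\sigma_k^\circ(x-x_0)$. In each part we compare $u_k$ with such a $\varphi$ by (R1).

(a) Take $x_0=0$ and $R=R_0e^{Ct}$, and let $\phi$ rise on $[-1,0]$ from $\min u_0$ to the value of $u_0$ at infinity. For large $R_0$ we have $\varphi(\cdot,0)\leq u_0$. For large $C$, \eqref{growth} and the monotonicity of $g_k$ make $\varphi$ a subsolution on $[0,T]$ for all large $k$. This gives the lower bound, and reflection gives the upper bound.

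(b) Center $\varphi$ at $x$, put $R_0=d/\lambda$ and $R=R_0-C(t-s)$, and let $\phi$ rise on $[-R_0/4,0]$ from $\max_{|y-x|\leq d}u_k(y,s)$ to $\max u_0$. As long as $R\geq R_0/2$ and $t\leq s+1$, the arguments of $g_k$ stay in a fixed bounded set. So $\varphi$ is a supersolution for some $C$ independent of $k$ and $(x,s)\in K$. This gives the upper bound, and reflection gives the lower bound.

(c) Let $\mu$ be the maximum in the statement and let $\e>0$. Take $x_0=0$ and let $\phi$ rise on $[\eta,2\eta]$ from $\mu+\e$ to $\max u_0+\e$. For small $\eta$ and large $k$, $\varphi$ is a supersolution by \eqref{wulff}, and $\varphi(\cdot,0)\geq u_0$. Let $k\to\infty$ and then $\e\to0$. The second claim is proved in the same way, with $\phi$ rising on $[-2\eta,-\eta]$.
\end{proof}

\subsection{Crystalline viscosity solutions}\label{sec:crystalline}

Let $\sigma$ be crystalline. We recall \cite[Definitions~2.6 and~2.7]{GP20}, which are needed only for Theorem~\ref{th:extremal}(d). Put $F(p,\xi)=|p|g(p/|p|,-\xi)$ and $F(0,\xi)=0$.

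Given a slope $p$, write $x=(x',x'')$, where $x'$ is the component parallel to $\partial\sigma(p)$. An admissible test function at $(\hat x,\hat t)$ has the form $\varphi=\psi(x')+\vartheta(x'')+p\cdot x+b(t)$. Here $\vartheta,b\in C^1$ and $\nabla\vartheta(\hat x'')=0$. The function $\psi$ is Lipschitz, and its zero set is a compact Cahn--Hoffman facet with $\hat x'$ in its interior. On the facet one sets $\Lambda_{\hat f}[\psi]=\divo z-\hat f$, where $\hat f=f(\cdot,\hat x'',\hat t)$ and $z$ is a Cahn--Hoffman field minimizing the $L^2$ norm of this expression in a neighborhood of the facet. Let $\underline\Lambda$ and $\overline\Lambda$ be its lower and upper essential limits at $\hat x'$, which are finite.

An upper semicontinuous $u$ is a subsolution if $b'(\hat t)+F(p,\underline\Lambda)\leq0$ whenever $u-\varphi(\cdot-y,\cdot)$ has a global maximum at $(\hat x,\hat t)$ for all small $y=(y',0)$. Supersolutions are defined symmetrically with $\overline\Lambda$. We call a bounded function $u$ a \emph{viscosity solution} of \eqref{pde} if $u^*$ is a subsolution, $u_*$ is a supersolution, both equal $u_0$ at $t=0$, and on bounded time intervals $u$ is constant outside a bounded set. We quote three results.

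\begin{itemize}
\item[(V1)] \cite[Proposition~2.1 and Corollary~2.4]{GP20}. If $\sign\psi_1\leq\sign\psi_2$ and $\hat f_1\geq\hat f_2$, then $\Lambda_{\hat f_1}[\psi_1]\leq\Lambda_{\hat f_2}[\psi_2]$ a.e.\ on the intersection of the facets. Also $|\Lambda_{\hat f_1}[\psi]-\Lambda_{\hat f_2}[\psi]|\leq\sup|\hat f_1-\hat f_2|$ for any $\hat f_1,\hat f_2$.
\item[(V2)] \cite[Theorem~4.1 and Remark~4.2]{GP20}. Let $f$ be continuous and Lipschitz in $x$ uniformly in $t$. Let $\tilde\sigma_k\in C^2(\Rn)$ satisfy $a_k^{-1}\leq\nabla^2\tilde\sigma_k\leq a_k$ for some $a_k>0$ and $\tilde\sigma_k\searrow\sigma$. Let $F_k$ be continuous and non-increasing in $\xi$, with $F_k\to F$ locally uniformly. Then the upper half-relaxed limit of a bounded sequence of subsolutions of $w_t+F_k(\nabla w,\divo\nabla\tilde\sigma_k(\nabla w)-f)=0$ is a subsolution of \eqref{pde}. The symmetric statement holds for supersolutions.
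\item[(V3)] Let $u$ and $v$ be bounded and upper and lower semicontinuous respectively, and equal to the same constant outside a bounded set on bounded time intervals. Suppose that $u\leq v$ at $t=0$ but $u>v$ somewhere. Then for each $\eta>0$ there are points with $t,s>0$ and $|x-y|+|t-s|\leq\eta$, and admissible functions $\varphi_u,\varphi_v$ with a common slope, which test $u$ from above at $(x,t)$ and $v$ from below at $(y,s)$ in the sense just described, such that
\[
\partial_t\varphi_u(x,t)>\partial_t\varphi_v(y,s),\qquad\sign\psi_u(\cdot+x')\leq\sign\psi_v(\cdot+y').
\]
\end{itemize}
Statement (V3) is the flattening construction in the proof of \cite[Theorem~3.1]{GP20}. It does not involve the equation, and it is carried out for semicontinuous functions in \cite[Section~7]{GP16} and \cite{GP18}.

\section{Comparison principle}\label{sec:comparison}

In this section $(u_k)$ and $(v_k)$ are approximating sequences for $(\sigma,g,f_1)$ and $(\sigma,g,f_2)$ with the same datum $u_0$. They may use different regularizations of $\sigma$ and $g$. Fix $T>0$ and put $I=[0,T+1]$. Let $\Omega$ be a closed ball as in Lemma~\ref{le:barriers}(a) for both sequences on $I$. Put $K=\set{x:\dist(x,\Omega)\leq1}\times I$ and let $M\geq\max_K|f_1|$.

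\begin{theorem}[Comparison principle]\label{th:comparison}
Let $r,\rho\in C^1(I)$ and $h\in C(I)$ satisfy
\begin{align}\label{sizes}
0<r\leq\tfrac1{3\lambda},\quad r'<0,\qquad 0<\rho\leq\tfrac12,\quad-\tfrac12\leq\rho'\leq0,\qquad0\leq h\leq1.
\end{align}
Suppose that for every $s\in I$
\begin{align}\label{H1}
f_2(y,t)-f_1(y',t')\leq h(s)
\end{align}
for all points of $K$ with $|y-y'|\leq3\lambda r(s)$ and $|t-t'|\leq3\rho(s)$, and that
\begin{align}\label{H2}
2\big(g(\nu,\xi+h(s))-g(\nu,\xi)\big)\leq\lambda^{-1}|r'(s)|+|\rho'(s)|\,|g(\nu,\xi)|
\end{align}
for all $\nu$ and all $|\xi|\leq M+n\sqrt{h(s)/r(s)}$. Then on $\Rn\times[0,T]$
\begin{align}\label{mu}
\ou-\uv\leq\mu:=\sup\set{\ou(y,t)-\uv(y',t'):|y-y'|\leq2\lambda r(0),\ t,t'\leq2\rho(0)}.
\end{align}
\end{theorem}

By Lemma~\ref{le:barriers}(a),(b) we have $\mu\geq0$, and $\mu\to0$ as $r(0),\rho(0)\to0$. Taking $h=0$, $r=\eta e^{-s}$ and $\rho=\eta$, and letting $\eta\to0$, we obtain a strict comparison principle that needs no regularity.

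\begin{corollary}\label{co:strict}
If $f_1>f_2$ on $K$, then $\ou\leq\uv$ on $\Rn\times[0,T]$.
\end{corollary}

\subsection{Enlarged level sets}

The \emph{enlargement} of a closed set $B\subset\Rn\times I$ by a Wulff shape $W$ is the closed set
\[
\tilde B=\set{\big(y+r(s)z,\ s+\rho(s)a\big):(y,s)\in B,\ z\in W,\ |a|\leq1}.
\]
We call $(y,s)$ a \emph{source} of the corresponding point of $\tilde B$. The next lemma records the three gains described in the introduction.

\begin{lemma}\label{le:enlargement}
Let $v$ be a solution for a regular triple $(\sigma,g,f)$, and let $\tilde B$ be the enlargement of $\set{v\leq\mu_0,\ t\in I}$ by the Wulff shape of $\sigma$. Suppose that $\varphi\in C^2$ has a local maximum relative to $\tilde B$ at $(x,t)$, that $p:=\nabla\varphi(x,t)\neq0$, and that $(x,t)$ has a source $(y,s)$ with $0<s<T+1$. At $(x,t)$ put
\[
\nu=p/|p|,\qquad V=-\varphi_t/|p|,\qquad H=\tr\big(\nabla^2\sigma(p)\nabla^2\varphi\big).
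\]
Then, with $r,r',\rho'$ evaluated at $s$, we have $rH\leq N$, and for every $\theta\in\R$
\begin{align}\label{gain}
V+|\rho'||V|+|r'|\sigma(\nu)\leq g\big(\nu,\ f(y,s)-(1+r\theta)^2H+Nr\theta^2\big).
\end{align}
\end{lemma}

\begin{proof}
Write $(x,t)=(y+rz,s+\rho a)$. Maximality with respect to $z\in W$ and $a\in[-1,1]$ gives $z=\nabla\sigma(p)$ and $a\varphi_t=|\varphi_t|$. Let $S=\nabla^2\sigma(p)$ and $X=\nabla^2\varphi(x,t)$. The kernel of $S$ is $\R p$. Let $S^+$ be its pseudo-inverse, so that $\Pi=SS^+$ is the projection onto $p^\perp$. By homogeneity, $\sum_ip_i\nabla^2\partial_i\sigma(p)=-S$.

The function $q\mapsto\varphi(y+r\nabla\sigma(p+q),t)$ has a local maximum at $0$. Hence $r^2SXS-rS\leq0$, and taking the trace against $S^+$ gives $rH\leq N$.

Next, the function
\[
\psi(y',s')=\varphi\Big(y'+r(s')\nabla\sigma\big(p+\theta S^+(y'-y)\big),\ s'+\rho(s')a\Big)
\]
has a local maximum relative to $\set{v\leq\mu_0}$ at $(y,s)$. At that point
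\begin{gather*}
\nabla\psi=p,\qquad\nabla^2\psi=(\mathrm{Id}+r\theta\Pi)X(\mathrm{Id}+r\theta\Pi)-r\theta^2S^+,\\
\partial_{s'}\psi=r'\sigma(p)+\varphi_t+\rho'|\varphi_t|=-|p|\big(V+|\rho'||V|+|r'|\sigma(\nu)\big).
\end{gather*}
Thus $\tr(S\nabla^2\psi)=(1+r\theta)^2H-Nr\theta^2$, and (R3) yields \eqref{gain}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:comparison}}

Suppose that $\ou(\hat x,\hat t)>\mu_1$ and $\uv(\hat x,\hat t)<\mu_2$, where $\hat t\leq T$ and $\mu_1-\mu_2>\mu$.

\medskip\noindent\emph{Step 1: limit sets.}
Put $A_k=\set{u_k\geq\mu_1,\ t\in I}$ and $B_k=\set{v_k\leq\mu_2,\ t\in I}$. Pass to subsequences of $(u_k)$ and of $(v_k)$, chosen separately, so that these sets converge in the sense of Kuratowski to closed sets $A$ and $B$ containing $(\hat x,\hat t)$. Then $\ou\geq\mu_1$ on $A$ and $\uv\leq\mu_2$ on $B$. Since $\mu_1>\mu_2$, one of the two sets lies in $\Omega\times I$.

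Let $\sigma_{A,k}$ and $\sigma_{B,k}$ be the anisotropies in the equations solved by $-u_k$ and by $v_k$. Thus $\sigma_{A,k}\to\sigma(-\,\cdot)$ and $\sigma_{B,k}\to\sigma$. Enlarge $A_k$ and $B_k$ by the corresponding Wulff shapes. The resulting sets $\tilde A_k$ and $\tilde B_k$ converge to the enlargement $\tilde A$ of $A$ by $-W$ and the enlargement $\tilde B$ of $B$ by $W$. One of $\tilde A$, $\tilde B$ is compact.

Let $(x_*,t_*)$ be a point of $\tilde A\cap\tilde B$ with least time, so $t_*\leq T$. We have $t_*>\rho(0)$, since otherwise its two sources would give $\mu\geq\mu_1-\mu_2$ in \eqref{mu}. Every source of a point with time in $(\rho(0),t_*]$ has time in $(0,T+1)$.

Denote time slices by $B(s)$ and so on. If $(y,s)\in B$ and $s>0$, then $\dist(y,B(s'))\to0$ as $s'\nearrow s$. This follows by applying the first inequality of Lemma~\ref{le:barriers}(b), with starting time $s'$, at points of $B_k$ that tend to $(y,s)$. The second inequality gives the same property for $A$. Since $s\mapsto s+\rho(s)a$ is continuous and strictly increasing for $|a|\leq1$, we deduce that
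\begin{align}\label{no-jump}
\dist(x_*,\tilde A(t))+\dist(x_*,\tilde B(t))\to0\qquad\text{as }t\nearrow t_*.
\end{align}

\medskip\noindent\emph{Step 2: near contact.}
Fix $0<\gamma\leq\lambda r(T+1)/2$ so small that a point of $\tilde A$ and a point of $\tilde B$ are more than $2\gamma$ apart in $\R^{n+1}$ whenever one of them has time at most $\rho(0)$. Choose $\tau_1<\tau_2<\tau_3<t_*$ such that the sum in \eqref{no-jump} is less than $\gamma$ at $t=\tau_1$. Let $\ell$ be smooth and non-decreasing, equal to $0$ for $t\leq\tau_1$ and to $\gamma^2$ for $t\geq\tau_2$. For $\Theta\geq1$ define on $\R^{n+1}$
\[
P_A(x,t)=\min_{(y,s)\in\tilde A}\big(|x-y|^2+\Theta(t-s)^2\big),
\]
and call the minimizers \emph{nearest points}. Define $P_B$, $P_{A,k}$, $P_{B,k}$ in the same way, and put
\[
w=P_A+P_B+\ell(t),\qquad w_k=P_{A,k}+P_{B,k}+\ell(t).
\]
Then $P_{i,k}\to P_i$ locally uniformly for $i=A,B$. The function $w$ is coercive, and $w_0:=\min w\leq w(x_*,\tau_1)<\gamma^2$.

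Let $(x,t)$ be any minimizer of $w$, with any nearest points $(x_A,t_A)$ and $(x_B,t_B)$. These two points are at most $2\gamma$ apart, $t<\tau_2$, and $|t_i-t|\leq\gamma/\sqrt\Theta$. The parts of $\tilde A$ and $\tilde B$ in $\set{t\leq\tau_3}$ are a positive distance apart. We can therefore fix $\Theta$ so large that always
\begin{align}\label{near}
\rho(0)<t_A,t_B\leq\tau_3,\qquad|t_A-t_B|\leq\rho(T+1),\qquad0<|x_A-x_B|\leq2\gamma.
\end{align}
If $P_A$ and $P_B$ are replaced in $w$ by the quadratics centered at these nearest points, the resulting smooth function is still minimal at $(x,t)$. Hence
\begin{align}\label{first-order}
p:=2(x-x_B)=-2(x-x_A)\neq0,\qquad(t-t_A)+(t-t_B)\leq0.
\end{align}

\medskip\noindent\emph{Step 3: a pointwise inequality.}
The functions $P_{i,k}$ are semiconcave, so they have a second order expansion almost everywhere. We claim that there is $\e>0$ such that, for all large $k$ and at all points of $O:=\set{w<w_0+\e}$ where both have such an expansion,
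\begin{align}\label{claim}
|\nabla P_{A,k}|\geq\e,\qquad|\nabla P_{B,k}|\geq\e,\qquad H_{A,k}+H_{B,k}\leq-\e,
\end{align}
where $H_{i,k}=\tr\big(\nabla^2\sigma_{i,k}(\nabla P_{i,k})\nabla^2P_{i,k}\big)$.

If not, then along a subsequence there are such points $\zeta_k$ that violate \eqref{claim} with $\e=\e_k\to0$ and converge to a minimizer $(x,t)$ of $w$. We may assume that their nearest points $\zeta_{i,k}$ converge to nearest points $(x_i,t_i)$ of $(x,t)$, and that sources of $\zeta_{i,k}$ converge to sources $(y_i,s_i)$ of $(x_i,t_i)$. By \eqref{near}, $0<s_i<T+1$. The first derivatives of $P_{i,k}$ at $\zeta_k$ are those of the quadratic centered at $\zeta_{i,k}$. So by \eqref{first-order}
\[
\nabla P_{B,k}\to p,\qquad\nabla P_{A,k}\to-p,\qquad-\frac{\partial_tP_{i,k}}{|\nabla P_{i,k}|}\to V_i\quad\text{with }V_A+V_B\geq0.
\]
Since $p\neq0$, it is the last inequality in \eqref{claim} that fails for large $k$.

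By the definition of $P_{B,k}$, the translate $P_{B,k}(\cdot+\zeta_k-\zeta_{B,k})$ attains its maximum over $\tilde B_k$ at $\zeta_{B,k}$. We apply Lemma~\ref{le:enlargement} to its second order Taylor polynomial minus $\eta|\cdot-\zeta_{B,k}|^2$ and let $\eta\to0$. We do the same for $\tilde A_k$, using $-u_k$ and the reflected triple. In particular both $H_{i,k}$ are bounded above. Their sum exceeds $-\e_k$, so along a subsequence $H_{i,k}\to H_i\in\R$ with $H_A+H_B\geq0$.

Put $\nu=p/|p|$, $V=V_B$ and $H=H_B$, and write $r_i=r(s_i)$, $r_i'=r'(s_i)$, $\rho_i'=\rho'(s_i)$. Define
\begin{align*}
\xi_A(\theta)&=f_1(y_A,s_A)-(1+r_A\theta)^2H-Nr_A\theta^2,\\
\xi_B(\theta)&=f_2(y_B,s_B)-(1+r_B\theta)^2H+Nr_B\theta^2.
\end{align*}
Let $k\to\infty$ in the two inequalities \eqref{gain}. In the one for $A$ we may replace $V_A$ by $-V$ and $H_A$ by $-H$, because $V_A\geq-V$, $H_A\geq-H$ and $|\rho'|\leq1/2$. We obtain, for all $\theta,\theta'\in\R$,
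\begin{align}\label{two-sided}
g(\nu,\xi_A(\theta'))+|\rho_A'||V|+\frac{|r_A'|}\lambda\ \leq\ V\ \leq\ g(\nu,\xi_B(\theta))-|\rho_B'||V|-\frac{|r_B'|}\lambda.
\end{align}
As $r'<0$, this forces $\xi_A(\theta')<\xi_B(\theta)$.

Let $s=\min(s_A,s_B)$, and from now on evaluate $r,\rho,h$ and their derivatives at $s$. By \eqref{near} and the monotonicity of $r$ and $\rho$,
\[
|y_A-y_B|\leq2\lambda r+2\gamma\leq3\lambda r\leq1,\qquad|s_A-s_B|\leq3\rho.
\]
One source lies in $\Omega\times I$, so both lie in $K$. Thus \eqref{H1} gives $0<\xi_B(0)-\xi_A(0)\leq h$.

Next take $|\theta|=\sqrt{h/r}$. Then $|r\theta|=\sqrt{hr}\leq1$, so $(1+r\theta)^2-1$ has the sign of $\theta$ and absolute value at least $\sqrt{hr}$. For a suitable sign of $\theta$ we therefore have
\begin{align*}
\xi_B(\theta)&\leq\xi_B(0)-\sqrt{hr}\,|H|+Nh\qquad\text{if }s=s_B,\\
\xi_A(\theta)&\geq\xi_A(0)+\sqrt{hr}\,|H|-Nh\qquad\text{if }s=s_A.
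\end{align*}
In both cases the inequality $\xi_A<\xi_B$ yields $\sqrt{hr}\,|H|<(N+1)h$. So $\xi:=\xi_A(0)$ satisfies $|\xi|\leq M+n\sqrt{h/r}$.

Finally put $\Delta=g(\nu,\xi+h)-g(\nu,\xi)$. By \eqref{two-sided} with $\theta=\theta'=0$,
\[
\Delta\geq|\rho'||V|+|r'|/\lambda>0,\qquad|g(\nu,\xi)|\leq|V|+\Delta.
\]
Hence $|r'|/\lambda+|\rho'||g(\nu,\xi)|\leq\frac32\Delta$, which contradicts \eqref{H2}. This proves \eqref{claim}.

\medskip\noindent\emph{Step 4: integration.}
For large $k$ and every Lipschitz $\phi\geq0$ with compact support in $O$,
\begin{align}\label{distribution}
-\int_O\nabla\sigma_{i,k}(\nabla P_{i,k})\cdot\nabla\phi\,dx\,dt\leq\int_OH_{i,k}\,\phi\,dx\,dt.
\end{align}
Indeed, let $\hat\sigma$ be a smooth convex function that equals $\sigma_{i,k}$ for $|p|\geq\e/2$, and let $P^\delta$ be mollifications of $P_{i,k}$. By semiconcavity, $\divo\nabla\hat\sigma(\nabla P^\delta)$ is bounded above on $O$ uniformly in $\delta$. By \eqref{claim} it converges a.e.\ to $H_{i,k}$. Integration by parts and Fatou's lemma give \eqref{distribution}.

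For large $k$ the restriction of $\phi_k=(w_0+\e/2-w_k)_+$ to $O$ has compact support in $O$. Write $p_i=\nabla P_{i,k}$. Adding the two inequalities \eqref{distribution} gives
\[
\int_{O\cap\set{\phi_k>0}}\big(\nabla\sigma_{A,k}(p_A)+\nabla\sigma_{B,k}(p_B)\big)\cdot(p_A+p_B)\,dx\,dt\leq-\e\int_O\phi_k\,dx\,dt.
\]
By convexity and homogeneity, the integrand on the left is at least
\[
\big(\sigma_{A,k}(p_A)-\sigma_{B,k}(-p_A)\big)+\big(\sigma_{B,k}(p_B)-\sigma_{A,k}(-p_B)\big).
\]
This tends to zero uniformly, because the $p_i$ are uniformly bounded on the bounded set $O$. In the limit we get $0\leq-\e\int_O(w_0+\e/2-w)_+<0$. This contradiction proves Theorem~\ref{th:comparison}. \qed

\section{Stability and extremal solutions}\label{sec:stability}

Fix regular triples $(\sigma_k,g_k,f_k)\to(\sigma,g,f)$ with $\sigma_k\searrow\sigma$. For $c\in\R$ let $u_{k,c}$ be the solution for $(\sigma_k,g_k,f_k+c)$ with datum $u_0$, and let $\ou_c$, $\uu_c$ be the half-relaxed limits. By Corollary~\ref{co:strict}, $\uu_{c'}\leq\ou_{c'}\leq\uu_c$ for $c'>c$. We define
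\begin{align}\label{extremal}
u^+:=\inf_{\delta>0}\ou_{-\delta}=\inf_{\delta>0}\uu_{-\delta},\qquad u^-:=\sup_{\delta>0}\uu_\delta=\sup_{\delta>0}\ou_\delta.
\end{align}
The first function is upper semicontinuous and the second is lower semicontinuous. Parts (a) and (b) below show that they do not depend on the chosen triples.

\begin{theorem}\label{th:extremal}
Under the standing assumptions the following hold.
\begin{enumerate}
\item Every approximating sequence $(v_k)$ for $(\sigma,g,f)$ and $u_0$ satisfies $u^-\leq\uv\leq\ov\leq u^+$.
\item Each $u\in\set{u^+,u^-}$ is the pointwise limit of an approximating sequence $(v_k)$ with anisotropies $\sigma_k$, for which $\ov=u^*$ and $\uv=u_*$.
\item The maps $u_0\mapsto u^\pm$ are $1$-Lipschitz in the supremum norm. The set $\set{u^+<0}$ depends only on $\set{u_0<0}$, and $\set{u^-\leq0}$ depends only on $\set{u_0\leq0}$.
\item If $\sigma$ is crystalline, then $u^+$ and $u^-$ are viscosity solutions of \eqref{pde}, and every viscosity solution lies between them.
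\end{enumerate}
\end{theorem}

When the solution is unique, the pair of sets in (c) is the \emph{level set flow}. For (d) we first extend the stability result (V2) to continuous forces.

\begin{proposition}\label{pr:stability}
Let $\sigma$ be crystalline and let $(v_k)$ be an approximating sequence whose anisotropies decrease to $\sigma$. Then $\ov$ is a subsolution and $\uv$ is a supersolution in the sense of Section~\ref{sec:crystalline}.
\end{proposition}

\begin{proof}
Denote the regular triples again by $(\sigma_k,g_k,f_k)$ and work on a bounded time interval. Let $\chi(x)$ be a smooth cutoff equal to $1$ on a large ball. By Lemma~\ref{le:barriers}(a), for large $k$ the function $v_k$ also solves the equation with force $\chi f_k$.

Replace $\sigma_k$ in this equation by $\sigma_k*\eta_\delta+\delta|p|^2$, where $\eta_\delta$ is an even mollifier. Since $g_k$ is bounded, the resulting operators are continuous, are bounded by $C_k|p|$, and converge locally uniformly to the original one as $\delta\to0$. By classical stability and (R1), their solutions $v_{k,\delta}$ with datum $u_0$ converge locally uniformly to $v_k$. Choose $\delta_k\searrow0$ so fast that $(v_{k,\delta_k})$ has the same half-relaxed limits as $(v_k)$. The functions $\tilde\sigma_k=\sigma_k*\eta_{\delta_k}+\delta_k|p|^2$ decrease to $\sigma$ by convexity, and they satisfy the Hessian bounds in (V2).

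Given $\e>0$, choose a Lipschitz function $\tilde f$ with $\chi f-2\e\leq\tilde f\leq\chi f-\e$. For large $k$ we have $\tilde f\leq\chi f_k$, so $v_{k,\delta_k}$ is a subsolution for the force $\tilde f$. By (V2), so is $\ov$. Letting $\e\to0$ and using the second part of (V1), we see that $\ov$ is a subsolution for $\chi f$. Each test function involves the force only in a bounded set, on which we may take $\chi=1$. Hence $\ov$ is a subsolution for $f$. The argument for $\uv$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:extremal}]
(a) Corollary~\ref{co:strict} gives $\ou_\delta\leq\uv\leq\ov\leq\uu_{-\delta}$ for every $\delta>0$.

(b) Let $K_j=\set{|x|\leq j}\times[0,j]$. Since $u^+$ is upper semicontinuous and $u^+\leq\uu_{-1/j}$, there are increasing indices $k_j$ such that $u_{k,-1/j}\geq u^+-1/j$ on $K_j$ for $k\geq k_j$. Put $v_k=u_{k,-1/j}$ for $k_j\leq k<k_{j+1}$. This is an approximating sequence for $(\sigma,g,f)$, so $\ov\leq u^+$ by (a). Together with the lower bound this gives $v_k\to u^+$ pointwise, $\ov=u^+$ and $\uv=(u^+)_*$. The case of $u^-$ is symmetric.

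(c) By (R1) and (R2), both maps preserve order and commute with continuous non-decreasing functions $\vartheta$. In particular they commute with adding constants, so they are $1$-Lipschitz. If $u_0,v_0\in\KK$ and $\set{u_0\leq0}\subset\set{v_0\leq0}$, then by compactness $v_0\leq\vartheta\circ u_0$ for some such $\vartheta$ with $\vartheta(0)=0$. Hence $\set{u^-\leq0}\subset\set{v^-\leq0}$. In the same way $\set{u_0\geq0}\subset\set{v_0\geq0}$ implies $\set{u^+\geq0}\subset\set{v^+\geq0}$.

(d) The first claim follows from (b), Proposition~\ref{pr:stability} and Lemma~\ref{le:barriers}. Now let $u$ be any viscosity solution. For $0<\eta\leq1$ put
\[
f^\eta(y,s)=\min\set{f(x,t):(x,t)\in Q,\ |x-y|+|t-s|\leq\eta}.
\]
These forces are continuous and satisfy \eqref{growth} uniformly in $\eta$. Let $(v_k)$ be an approximating sequence for $(\sigma,g,f^\eta)$ and $u_0$ with decreasing anisotropies, so that $\uv$ is a supersolution for $f^\eta$.

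We claim that $u^*\leq\uv$. Otherwise (V3) provides test functions at $(x,t)$ and $(y,s)$, with ordered facets and a common slope $p$. Since $f(x+\cdot,t)\geq f^\eta(y+\cdot,s)$, (V1) gives $\underline\Lambda_u\leq\overline\Lambda_v$ for their curvature terms. Then
\[
\partial_t\varphi_u\leq-F(p,\underline\Lambda_u)\leq-F(p,\overline\Lambda_v)\leq\partial_t\varphi_v,
\]
contrary to (V3).

Given $T$ and $\delta$, the set $K$ of Section~\ref{sec:comparison} for the forces $f^\eta$ and $f-\delta$ can be chosen independently of $\eta$. For small $\eta$ we have $f^\eta>f-\delta$ on $K$, and Corollary~\ref{co:strict} gives $u^*\leq\uv\leq\uu_{-\delta}$ up to time $T$. Thus $u^*\leq u^+$. The inequality $u_*\geq u^-$ follows in the same way, with a maximum in the definition of $f^\eta$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $u_0$ and $T$. We apply Theorem~\ref{th:comparison} to $(u_{k,-\delta})$ and $(u_{k,\delta})$, so that $f_1=f-\delta$ and $f_2=f+\delta$. By \eqref{growth} with $c=\pm1$, we can choose $K$ and $M$ independently of $\delta\in(0,1]$. We have $u^+-u^-\leq\ou_{-\delta}-\uu_\delta$. The number $\mu$ in \eqref{mu} is at most its value for $\delta=1$, which tends to zero with $r(0)$ and $\rho(0)$. It therefore suffices to satisfy \eqref{sizes}--\eqref{H2}, for some $\delta>0$, with $r(0)$ and $\rho(0)$ arbitrarily small.

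Let $L$ be the constant in the modulus of $f$ on $K$, and put $m=1$ in cases (a)--(c). For a constant $C_1>0$ to be chosen and a small $\eta>0$, define $r$ and $h$ by
\[
h=(6\lambda L+1)\,\omega(r),\qquad r'=-C_1h^m,\qquad r(0)=\eta.
\]
In all four cases $\int_0^1\omega^{-m}=\infty$, so $r>0$ on $I$. By concavity,
\begin{align}\label{slack}
L\omega(6\lambda r(s))+\omega(r(T+1))\leq h(s)\qquad\text{for }s\in I.
\end{align}
We take $\delta\leq\omega(r(T+1))/4$. In each case $C_1$ will be independent of $\eta$, and \eqref{sizes} will hold once the parameters are small.

\emph{Cases (a) and (b).} In case (a) the ratio $h/r$ is bounded independently of $\eta$, so \eqref{H2} involves $g$ only on a fixed bounded range. Let $L_g>0$ be a Lipschitz constant on that range, or a global one in case (b). Then \eqref{H2} holds with $C_1=2\lambda L_g$. Let $\rho\leq\eta$ be a positive constant so small that $|f(y,t)-f(y,t')|\leq2\delta$ on $K$ for $|t-t'|\leq3\rho$. Then \eqref{H1} follows from \eqref{slack}.

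\emph{Case (c).} By Gronwall's lemma, $g(\nu,\xi+h)-g(\nu,\xi)\leq C_2h(1+|g(\nu,\xi)|)$ for $0\leq h\leq1$ and some $C_2>0$. Take $C_1=2\lambda C_2$ and $\rho=r$. Then \eqref{H2} holds. In \eqref{H1} we have $|y-y'|+|t-t'|\leq6\lambda r(s)$, so \eqref{H1} follows from \eqref{slack}.

\emph{Case (d).} For small $\e>0$ take $\rho(s)=2\e(T+2-s)$ and $C_1=2\lambda C_\e$, with $C_\e$ from \eqref{order}. Then take $\eta$ so small that $h\leq h_\e$. Condition \eqref{H2} is now exactly \eqref{order}. Since $f$ is independent of time, \eqref{H1} follows from \eqref{slack} regardless of the size of $\rho$.

Hence $u^+=u^-$. The statement about the level set flow follows from Theorem~\ref{th:extremal}(c),(d).
\end{proof}

\begin{remark}\label{rem:order}
Let $g=\beta(\nu)G(\xi)$, where $G\in C^1(\R\setminus\set0)$, $|\xi G'|\leq C|G|$ and $|G|\leq C|\xi|^m$. Then $g$ has order $m$. Indeed, fix a small $\theta>0$. If $h\leq\theta|\xi|$, the increment of $G$ is at most $C'\theta|G(\xi)|$. Otherwise both values of $G$ are $O((h/\theta)^m)$. This covers $|\xi|^{m-1}\xi$, and $\xi^2\tanh(1/\xi)$ with $m=2$.

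The function $G=e^{-1/|\xi|}\sign\xi$ has every order. For $|\xi|\geq h^{1/3}$ its increment is $O(h^{1/3})|G(\xi)|$, and otherwise both values are $O(h^m)$ for every $m$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Let $\mathcal D$ be a countable dense subset of $\KK$ in the supremum norm. Let $\mathcal J$ be the family of functionals $\sup_O$, $\inf_O$ and $\int_O$, where $O$ runs over a countable base of bounded relatively open subsets of $Q$. For $u_0\in\mathcal D$ and $J\in\mathcal J$, the function $c\mapsto J(\uu_c)$ is non-increasing. Let $\mathcal N$ be the countable set of points at which one of these functions is discontinuous.

Let $c\notin\mathcal N$ and let $u^\pm$ be the extremal solutions for $f+c$. By \eqref{extremal},
\[
\uu_{c+\delta}\leq u^-\leq u^+\leq\uu_{c-\delta}\qquad\text{for all }\delta>0.
\]
So $J(u^-)=J(u^+)$ for all $J\in\mathcal J$ and $u_0\in\mathcal D$, and then for all $u_0\in\KK$ by Theorem~\ref{th:extremal}(c). The three kinds of functionals give the three identities in the theorem.

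For the second statement, fix $u_0$ and put $\Gamma_j(f)=\max_{K_j}(u^+-u^-)$, where $K_j=\set{|x|\leq j}\times[0,j]$. If $\|\tilde f-f\|_\infty<\delta$, then Corollary~\ref{co:strict} and Theorem~\ref{th:extremal}(b) give $\Gamma_j(\tilde f)\leq\max_{K_j}(\ou_{-\delta}-\uu_\delta)$, where the right-hand side refers to $f$. As $\delta\searrow0$, the upper semicontinuous functions $\ou_{-\delta}-\uu_\delta$ decrease to $u^+-u^-$, so their maxima tend to $\Gamma_j(f)$. Thus $\Gamma_j$ is upper semicontinuous on $C_b(Q)$. The set of well-posed forces is the intersection of the open sets $\set{\Gamma_j<1/j}$ over all $j$ and $u_0\in\mathcal D$. By Theorem~\ref{th:main}(a) it contains the bounded locally Lipschitz functions, which are dense.
\end{proof}

\section{Proof of nonexistence below the critical regularity}\label{sec:nonexistence}

All examples are built from Wulff shapes, with $u_0=\min(\sigma^\circ,5)$ unless stated otherwise. If one of the strict inequalities in Lemma~\ref{le:barriers}(c) holds for $f$ on a compact time interval, it also holds for $f\pm\delta$ with $\delta$ small. By \eqref{extremal}, the conclusion is then valid with $u^+$ in place of $\ou$, or with $u^-$ in place of $\uu$.

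\begin{proposition}\label{pr:example}
Let $V_0\geq0$, $\xi_0\in\R$, $b>0$ and $m\geq1$. Suppose that $\int_0^1\omega^{-m}<\infty$ and
\[
g(\nu,\xi_0)=V_0\sigma(\nu),\qquad g(\nu,\xi_0+h)\geq(V_0+bh^m)\sigma(\nu)\quad\text{for }h\geq0.
\]
Put $Z=\set2\cup[4,\infty)$, $\phi(y)=\omega(\min(1,\dist(y,Z)))$ and
\[
f(x,t)=\xi_0+\frac N{\max(\sigma^\circ(x),1)}+\phi(\sigma^\circ(x)-V_0t).
\]
Then $u^+-u^-\geq1$ on a nonempty open set, and no continuous function lies between $u^-$ and $u^+$.
\end{proposition}

\begin{proof}
We use barriers $R=V_0t+y(t)$ with $y\geq1$. On them $f-N/R=\xi_0+\phi(y)$.

Since the integral converges, $y'=b\phi(y)^m$ has a $C^1$ solution $y_1$ that passes from $1$ through $2$ to $3$ in finite time. It satisfies \eqref{wulff} for $f+\delta$ with any $\delta>0$. So $u^-=\sup_\delta\ou_\delta\leq1$ where $\sigma^\circ-V_0t\leq y_1(t)$. On the other hand, $y=2+\eta t$ satisfies the reverse inequality for $f-\delta$ as long as $\omega(\eta t)\leq\delta$. Letting $\eta\to0$ gives $u^+=\inf_\delta\uu_{-\delta}\geq2$ where $\sigma^\circ-V_0t>2$. This proves the first claim.

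Next, the solution $y_2$ of $y'=\frac b2\phi(y)^m$ with $y_2(0)=3$ first reaches $4$ at a finite time $t_1$. Before that time it satisfies \eqref{wulff} for $f$ itself. So $u^+\leq3$ where $\sigma^\circ-V_0t\leq y_2(t)$ and $t<t_1$. The barriers $y=4+\eta t$ satisfy the reverse inequality for $f$, so $u^-\geq4$ where $\sigma^\circ-V_0t>4$. Every function between $u^-$ and $u^+$ is therefore discontinuous at the points with $t=t_1$ and $\sigma^\circ=4+V_0t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The force in Proposition~\ref{pr:example} is bounded and has modulus $\omega$ in space-time. It is independent of time if $V_0=0$. So the choice $\xi_0=V_0=0$ and $b=\min(\beta/\sigma)$ settles (d), and with $m=1$ also (b) and (c).

In case (a), concavity gives $\omega(r)/r\nearrow\infty$ as $r\searrow0$. We can therefore choose $d\in C^1(0,1]$ with
\[
d(0+)=0,\qquad0<d'\leq1,\qquad\omega(d(R))\geq2Nd(R)/R^2,
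\]
by integrating a sufficiently small positive continuous function. The function $h(\xi)=\omega(d(N/\xi))/2$ is positive and decreasing on $[N,\infty)$. Choose a smooth, odd, increasing $G$ with $(\log G)'\geq1/h$ on $[N,\infty)$. Then $G(\xi+h(\xi))>2G(\xi)$ there. Put $g=\sigma(\nu)G(\xi)$.

The solution of $R_1'=-G(N/R_1)$ with $R_1(0)=1$ vanishes at a finite time $t_1$, and we extend it by zero. The force
\[
f(x,t)=-\omega\big(\min\big(1,(\sigma^\circ(x)-R_1(t))_+\big)\big)
\]
is bounded and continuous, and it has modulus $\omega$ in space. It vanishes on the barriers $R(t)=R_1((1+\eta)t)$, which therefore satisfy \eqref{wulff}. Hence $u^+(0,t)\leq1$ for $t<t_1$.

Now let $R_2=R_1+d(R_1)$. Where $\sigma^\circ=R_2$ and $t<t_1$ we have, with $d=d(R_1)$,
\[
f-\frac N{R_2}\leq-\omega(d)-\frac N{R_1}+\frac{Nd}{R_1^2}\leq-\frac N{R_1}-h\Big(\frac N{R_1}\Big).
\]
Consequently $G(f-N/R_2)<-2G(N/R_1)\leq R_2'$, which is the reverse of \eqref{wulff}. Thus $u^-\geq1+d(1)$ where $\sigma^\circ\geq R_2(t)$ and $t<t_1$. Since $R_2(t)\to0$ as $t\nearrow t_1$, every function between $u^-$ and $u^+$ is discontinuous at $(0,t_1)$.
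\end{proof}

\begin{remark}
The independence of time in Theorem~\ref{th:main}(d) is essential. For $g=\sigma(\nu)|\xi|^{q-1}\xi$ with $q\geq1$, Proposition~\ref{pr:example} applies with $\xi_0=V_0=b=m=1$. For this law the exact criterion is therefore $\int_0^1\omega^{-1}=\infty$ for forces with modulus $\omega$ in space-time, and $\int_0^1\omega^{-q}=\infty$ for time-independent forces.
\end{remark}

\begin{remark}\label{rem:exceptional}
The exceptional set in Theorem~\ref{th:generic} can contain any given sequence $(c_j)$, already for $g=\beta(\nu)\xi$. Choose radii $R_j\geq|c_j|+2$ with $R_{j+1}\geq R_j+3$. Let $\phi(y)=-c_j+|y-R_j|^{1/2}$ for $|y-R_j|\leq1$, extended continuously so as to be linear between these intervals and constant to the left of the first. The force $f=N/\max(\sigma^\circ,1)+\phi(\sigma^\circ)$ satisfies \eqref{growth}. For $f+c_j$ and $u_0=\min(\sigma^\circ,R_j+1)$, the first half of the proof of Proposition~\ref{pr:example}, with $R_j$ in place of $2$, gives $u^+-u^-\geq1$ on an open set.

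Discontinuous solutions cannot be avoided in Theorem~\ref{th:generic} either. Take $g=\sigma(\nu)\xi^{1/3}$, $f=N/\max(\sigma^\circ,1)+3-\sigma^\circ$ and any $|c|<1$. The two solutions of $R'=\frac12(3+c-R)^{1/3}$ with $R(0)=3+c\pm1$ are strict barriers for $f+c$ until they meet, which happens in finite time. So for this whole interval of constants $c$, no continuous function lies between $u^-$ and $u^+$.
\end{remark}

\end{document}
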